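\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\F}{\mathcal{F}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\osc}{osc}

\title{The Universal Glivenko-Cantelli Property\\ Without Separability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\F$ be a uniformly bounded family of measurable functions on a standard
space. For separable $\F$, van Handel proved that the universal
Glivenko-Cantelli property is equivalent to finite bracketing numbers and to
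several other conditions. We replace separability by a measurability
assumption and prove the following.
\begin{enumerate}
\item $\F$ is universal Glivenko-Cantelli if and only if it shatters no Cantor
set.
\item The ergodic theorem holds uniformly over $\F$ if and only if the reverse
martingale theorem does, if and only if $\F$ does not separate the tail classes
of a Cantor set.
\item $\F$ has finite bracketing numbers if and only if it is a uniformity
class for random measures converging in probability. No list of fewer than
continuum many forbidden patterns characterizes this property.
\end{enumerate}
We also answer van Handel's question on whether counterexamples in nonstandard
spaces require additional axioms of set theory.
\end{abstract}

\section{Main results}

Let $\F$ be a uniformly bounded family of measurable functions on a measurable
space $(X,\mathcal X)$. For probability measures $\mu,\nu$ and $X$-valued
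random variables $(Z_k)$, put
\[
 \|\mu-\nu\|_\F=\sup_{f\in\F}|\mu(f)-\nu(f)|,\qquad
 L_n=\frac1n\sum_{k=1}^n\delta_{Z_k}.
\]
One calls $\F$ a \emph{universal Glivenko-Cantelli class} if
$\|L_n-\mu\|_\F\to0$ a.s.\ for every $\mu$ and every i.i.d.\ sequence with law
$\mu$. An \emph{$\varepsilon$-bracket} is a set
$\{f:g^-\le f\le g^+\text{ everywhere}\}$, where $g^\pm$ are measurable and
$\mu(g^+-g^-)\le\varepsilon$. The least number of these that cover $\F$ is
$N_{[]}(\F,\varepsilon,\mu)$. A sequence $(f_j)$ is \emph{Boolean
$\sigma$-independent} if there are $\alpha<\beta$ such that, for every
$J\subseteq\NN$, some $x$ satisfies $f_j(x)<\alpha$ for $j\in J$ and
$f_j(x)>\beta$ for $j\notin J$.

Suppose that $X$ is standard (Borel isomorphic to a Polish space) and that $\F$
is separable in the topology of pointwise convergence. Van Handel
\cite[Theorem 1.3]{vH} showed that four properties then coincide: the universal
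Glivenko-Cantelli property, finiteness of all bracketing numbers, total
boundedness in every $L^1(\mu)$, and the absence of Boolean
$\sigma$-independent sequences. They also coincide with uniformity in the
ergodic and reverse martingale theorems \cite[Corollary 1.4]{vH}. Without
separability these equivalences fail. Our purpose is to find what replaces
them. We keep only the following measurability assumption.

\begin{defn}
The family $\F$ is \emph{admissible} if it has a pointwise dense subfamily
$\F_0=\{f_\theta:\theta\in\Theta\}$ such that $\Theta$ is a standard space and
$(\theta,x)\mapsto f_\theta(x)$ is measurable.
\end{defn}

Separability is the case of countable $\Theta$. The image admissible Suslin
classes of empirical process theory \cite{Dud} are admissible as well.

Let $\Delta=\{0,1\}^\NN$, with the fair coin-tossing measure $\lambda$. Two
points of $\Delta$ belong to the same \emph{tail class} if they differ in only
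finitely many coordinates.

\begin{defn}
A pair $(S,T)$ of finite subsets of $X$ is \emph{separated at levels
$(\alpha,\beta)$} if some $f\in\F$ satisfies $f<\alpha$ on $S$ and $f>\beta$ on
$T$. A \emph{pattern} is a collection of pairs of disjoint nonempty finite
subsets of $\Delta$. The family $\F$ \emph{realizes} a pattern if there are a
measurable injection $\varphi:\Delta\to X$ and levels $\alpha<\beta$ at which
$(\varphi(S),\varphi(T))$ is separated for every $(S,T)$ in the pattern.

The \emph{full pattern} consists of all pairs. The \emph{tail pattern} consists
of the pairs for which $S$ lies in one tail class and $T$ lies in another.
\end{defn}

Thus $\F$ realizes the full pattern when it shatters, at fixed levels, all
finite subsets of a Cantor set. Our main theorem is the following.

\begin{thm}\label{thm:main}
Let $\F$ be an admissible uniformly bounded family of measurable functions on a
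standard space. In the list below, conditions that carry the same letter are
equivalent.
\begin{itemize}
\item[\rm(B1)] $N_{[]}(\F,\varepsilon,\mu)<\infty$ for all $\varepsilon>0$ and
all probability measures $\mu$.
\item[\rm(B2)] If $\mu$ is a probability measure and $\mu_n$ are random
probability measures with $\mu_n(A)\to\mu(A)$ in probability for each
$A\in\mathcal X$, then $\|\mu_n-\mu\|_\F\to0$ in outer probability.
\medskip
\item[\rm(E1)] For every stationary sequence $(Z_k)$ with invariant
$\sigma$-field $\mathcal I$, we have
$\|L_n-\PP(Z_1\in\cdot\,|\mathcal I)\|_\F\to0$ a.s.
\item[\rm(E2)] For every reverse filtration $(\mathcal G_{-n})$ and $X$-valued
random variable $Z$, we have
$\|\PP(Z\in\cdot\,|\mathcal G_{-n})-\PP(Z\in\cdot\,|\mathcal G_{-\infty})\|_\F
\to0$ a.s.
\item[\rm(E3)] $\F$ does not realize the tail pattern.
\medskip
\item[\rm(G1)] $\F$ is a universal Glivenko-Cantelli class.
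\item[\rm(G2)] $\F$ does not realize the full pattern.
\medskip
\item[\rm(T1)] $\F$ is totally bounded in $L^1(\mu)$ for all probability
measures $\mu$.
\item[\rm(T2)] No sequence in $\F$ is Boolean $\sigma$-independent.
\end{itemize}
Moreover, $\rm(B)\Rightarrow(E)\Rightarrow(G)\Rightarrow(T)$, and none of these
three implications can be reversed.
\end{thm}

In this language, the result of \cite{vH} says that the four groups collapse
into one when $\F$ is separable. The hardest implication of Theorem
\ref{thm:main} is $\rm(E3)\Rightarrow(E1)$, which we prove in a topological
form.

\begin{thm}\label{thm:tail}
If $X$ is Polish and an admissible uniformly bounded family violates
{\rm(E1)}, then it realizes the tail pattern by a continuous map $\varphi$.
\end{thm}

Adams and Nobel \cite[section 1.2]{AN10} observed that the orbits of an
irrational rotation form a Vapnik-Chervonenkis class that violates (E1).
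Theorem \ref{thm:tail} shows that separation of orbits lies behind every
failure of (E1), for real-valued families with no restriction on their
combinatorial dimension. For example, (E1) and (E2) hold whenever the pointwise
closure of $\F$ consists of functions of the first Baire class. Otherwise,
compactness would give $f$ in that closure with $f\circ\varphi\le\alpha$ on one
tail class and $f\circ\varphi\ge\beta$ on another, and $f\circ\varphi$ would
have no point of continuity.

Each of the groups (E), (G), (T) has a single combinatorial obstruction. One
would like the same for bracketing, but this is impossible.

\begin{thm}\label{thm:nobasis}
Let $\mathcal L$ be a set of patterns. Suppose that an admissible family of
indicator functions on a standard space violates {\rm(B1)} exactly when it
realizes a member of $\mathcal L$. Then $\card\mathcal L\ge2^{\aleph_0}$.
\end{thm}

Neither of the two regularity assumptions in Theorem \ref{thm:main} can be
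omitted. To see that some measurability is needed, take the indicators of the
finite subsets of a Bernstein set in $[0,1]$. Conditions (G2) and (E3) hold, as
this set has no uncountable Borel subset, while (G1) fails, as it has outer
measure one.

For nonstandard spaces, \cite[Appendix C]{vH} gives counterexamples to
$\rm(T2)\Rightarrow(B1)$ and to $\rm(G1),(T1)\Rightarrow(T2)$ under additional
axioms, and asks whether such axioms are needed. The two cases have different
answers.

\begin{thm}\label{thm:zfc}
The following statements are provable in ZFC.
\begin{itemize}
\item[\rm(a)] There is a measurable space on which one countable family of
indicators satisfies {\rm(G1), (T1), (T2)} but not {\rm(B1)}, and another
satisfies {\rm(T1)} but not {\rm(G1)}.
\item[\rm(b)] Each of the implications $\rm(B1)\Rightarrow(T2)$,
$\rm(G1)\Rightarrow(T2)$, $\rm(T1)\Rightarrow(T2)$ holds for all separable
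uniformly bounded families on all measurable spaces if and only if Lebesgue
measure has a countably additive extension to all subsets of $[0,1]$.
\end{itemize}
\end{thm}

The existence of this extension is consistent with ZFC if a measurable cardinal
is \cite{Sol}. Under that proviso, the implications in (b) cannot be refuted in
ZFC.

Let us place these results among earlier work. Talagrand \cite{Tal84,Tal87}
characterized the Glivenko-Cantelli property for a fixed measure, and Peskir
and Weber \cite{PW} characterized the uniform ergodic theorem for a fixed
dynamical system. Sufficient conditions for (G1) appear in \cite{DGZ,HM}, and
Pestov \cite{Pes} studies uniformity over nonatomic measures. Conditions (E1)
and (B1) were proved for separable Vapnik-Chervonenkis classes in
\cite{AN10,AN12}. The analogue of $\rm(B1)\Leftrightarrow(B2)$ for nets of
nonrandom measures goes back to Stute and Tops{\o}e; see
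\cite[section 4.1]{vH}. The almost sure version of (B2), which is also
considered in \cite{vH}, lies between (B) and (E) by the arguments below. We do
not locate it more precisely.

The assertions $\rm(G1)\Rightarrow(T1)\Leftrightarrow(T2)$ come directly from
\cite{vH}, and $\rm(G1)\Leftrightarrow(G2)$ is a short consequence of theorems
of Talagrand and Mycielski. The proof of Theorem \ref{thm:tail} ends with the
classical Glimm-Effros construction (see \cite{HKL}). That construction can
avoid a meager set of pairs, whereas probabilistic arguments produce a null set
of pairs. The main new step, Proposition \ref{prop:transfer}, uses the
Glivenko-Cantelli property itself to pass from measure to category.

Section \ref{sec:main} proves Theorem \ref{thm:main}, except for
$\rm(E3)\Rightarrow(E1)$ and $\rm(E)\not\Rightarrow(B)$. These are obtained in
sections \ref{sec:tail} and \ref{sec:nobasis}, along with Theorems
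\ref{thm:tail} and \ref{thm:nobasis}. Theorem \ref{thm:zfc} is proved in
section \ref{sec:zfc}. Appendix \ref{app:tools} states three published theorems
that we use.

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

In this section and the next, $X$ is Polish, $\F$ is admissible, and its
members take values in $[0,1]$. We use the following facts from \cite{Kec}.
Projections of Borel sets are analytic, hence universally measurable. A Borel
set with nonempty sections has a selector that is Borel outside a null set, for
any given measure. In particular, $\|\mu-\nu\|_{\F_0}$ is a universally
measurable function of $(\mu,\nu)$. Note also that $\F$ and $\F_0$ separate the
same pairs of finite sets.

\begin{lem}\label{lem:dense}
If $\F$ satisfies {\rm(G1)}, then $\|\mu-\nu\|_\F=\|\mu-\nu\|_{\F_0}$ for all
$\mu,\nu$.
\end{lem}

\begin{proof}
Let $f\in\F$ and $\varepsilon>0$. Choose finitely supported probability
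measures within $\varepsilon$ of $\mu$ and of $\nu$ in $\|\cdot\|_\F$. Then
choose $g\in\F_0$ within $\varepsilon$ of $f$ on both supports. We get
$|\mu(f-g)|\le3\varepsilon$ and $|\nu(f-g)|\le3\varepsilon$.
\end{proof}

\begin{lem}\label{lem:atoms}
It suffices to verify {\rm(B1)} for nonatomic measures.
\end{lem}

\begin{proof}
Given $\mu$, cover $\F$ by finitely many $[0,1]$-valued $\varepsilon$-brackets
for the nonatomic part of $\mu$. Take a finite set that carries all but
$\varepsilon$ of the atomic mass. At each of its points, redefine the brackets
in all possible ways as intervals $[j\varepsilon,(j+1)\varepsilon]$ with
$0\le j\le1/\varepsilon$. This gives a finite cover by $3\varepsilon$-brackets.
\end{proof}

\subsection{$\rm(G1)\Leftrightarrow(G2)$}\label{sec:G}

Suppose $\varphi$ realizes the full pattern. Two independent i.i.d.\ sequences
with law $\varphi_*\lambda$ a.s.\ have no value in common. Their empirical
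measures therefore stay at distance at least $\beta-\alpha$, and (G1) fails.

Conversely, suppose (G1) fails for $\mu$. Take $A,\alpha,\beta$ from Theorem
\ref{thm:tal} and let $\nu=\mu(\cdot\,|A)$. The set $R_n\subseteq X^n\times
X^n$ of tuples separated at levels $(\alpha,\beta)$ is analytic, so
$\nu^{\otimes2n}(R_n)=1$. As $R_1$ misses the diagonal, $\nu$ is nonatomic.
Theorem \ref{thm:myc} gives a continuous injection $\varphi:\Delta\to X$ such
that all $2n$-tuples of distinct points of $\varphi(\Delta)$ belong to $R_n$.
Two disjoint finite sets can be enlarged to disjoint sets of equal size, so
$\varphi$ realizes the full pattern.

\subsection{$\rm(B1)\Leftrightarrow(B2)$}

If finitely many $[0,1]$-valued $\varepsilon$-brackets $[g_i^-,g_i^+]$ cover
$\F$, then
\[
 \|\mu_n-\mu\|_\F\le\varepsilon+\max_{i,\pm}|\mu_n(g_i^\pm)-\mu(g_i^\pm)|.
\]
This familiar estimate gives $\rm(B1)\Rightarrow(B2)$.

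Suppose (B1) fails. By Lemma \ref{lem:atoms},
$N_{[]}(\F,4\delta,\mu)=\infty$ for a nonatomic $\mu$ and some
$0<\delta<1/4$. Let $\pi$ be a partition of $X$ into $m$ cells of measure
$1/m$. Let $R\subseteq\prod_{P\in\pi}(P\times P)$ be the analytic set of tuples
$(x_P,y_P)_{P\in\pi}$ such that
\[
 \frac1m\sum_{P\in\pi}\big(f(x_P)-f(y_P)\big)>\delta
 \quad\text{for some }f\in\F.
\]
We claim that there is a random tuple, with $x_P$ and $y_P$ of law
$\mu(\cdot\,|P)$, that lies in $R$ with probability at least $\delta/9$.

If not, Theorem \ref{thm:kel} gives measurable $g,h\ge0$ on $X$ with
$c:=m\,\mu(g+h)<\delta/8$ and $\sum_P(g(x_P)+h(y_P))\ge1$ on $R$. The set
$N=\{g+h\ge1/(4m)\}$ has measure at most $4c$. In each cell $P\subseteq N$, fix
$x_P,y_P$ with $g(x_P)+h(y_P)\le m\,\mu((g+h)\one_P)$. In the other cells,
choose any $x_P,y_P\in P\setminus N$. Then
$\sum_P(g(x_P)+h(y_P))\le c+1/2<1$, so the tuple is not in $R$. Taking the
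supremum over these choices gives
\[
 \frac1m\sum_{P\not\subseteq N}\osc(f,P\setminus N)\le\delta+4c
 \quad\text{for all }f\in\F,
\]
where $\osc$ denotes the supremum minus the infimum. Bracket $f$ by $0$ and $1$
on $N$. On $P\setminus N$, bracket it by its infimum and supremum there,
rounded outward to multiples of $\delta$. Only finitely many brackets arise,
and each has size at most $3\delta+8c<4\delta$. This contradiction proves the
claim.

Apply the claim to increasing partitions $\pi_n$ into $2^n$ cells of equal
measure that generate $\mathcal X$ modulo $\mu$. Put
$\mu_n^+=2^{-n}\sum_P\delta_{x_P}$ and $\mu_n^-=2^{-n}\sum_P\delta_{y_P}$.
These random measures have mean $\mu$, and they agree with $\mu$ on every union
$A'$ of cells of $\pi_n$. Hence
$\EE|\mu_n^\pm(A)-\mu(A)|\le2\min_{A'}\mu(A\triangle A')\to0$ for each $A$. But
$\|\mu_n^+-\mu_n^-\|_\F>\delta$ with probability at least $\delta/9$, so (B2)
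fails.

\subsection{$\rm(E1)\Rightarrow(E2)$}

As (E1) includes (G1), Lemma \ref{lem:dense} lets us assume $\F=\F_0$. Write
$\mu_n=\PP(Z\in\cdot\,|\mathcal G_{-n})$ for $n\le\infty$. We may work on the
canonical space $\Omega$ of $(Z,\mu_\infty,\mu_1,\mu_2,\ldots)$, which is
standard, and replace $\mathcal G_{-n}$ by
$\sigma\{\mu_k:n\le k\le\infty\}$. By the tower property, the $\mu_n$ are still
the conditional laws of $Z$. By Jensen's inequality,
$Y_n=\|\mu_n-\mu_\infty\|_\F$ is a bounded reverse submartingale for the
completed filtration. It converges a.s., so it suffices to prove $\EE Y_n\to0$.

Let $\Pi_n$ be a regular conditional probability kernel on $\Omega$ given
$\mathcal G_{-n}$. Let $(\omega_k)_{k\ge0}$ be the stationary Markov chain with
initial law $\PP$ and kernel $\Pi=\sum_{n\ge1}2^{-n}\Pi_n$. On $L^2(\PP)$ we
have $\Pi_n\Pi_l=\Pi_{\max(n,l)}$. Thus $\Pi^k$ is the average of $\Pi_M$,
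where $M$ is the maximum of $k$ independent integers with law $(2^{-n})$. In
particular, $\Pi^kg\to\EE(g|\mathcal G_{-\infty})$ in $L^2$.

The function $\mu_\infty(A)$ is fixed by $\Pi$, so it is a.s.\ constant along
the chain. For $g=\one_A(Z)-\mu_\infty(A)$, the covariances
$\langle g,\Pi^kg\rangle$ tend to zero. The empirical measures $L_N$ of the
stationary sequence $Z(\omega_k)$ therefore satisfy
$L_N(A)\to\mu_\infty(A)$ in $L^2$. This identifies the limit in (E1), and gives
$\EE\|L_N-\mu_\infty\|_\F\to0$.

Now condition on $\omega_0^{-1}(\mathcal G_{-n})$. The conditional mean of
$L_N$ is a mixture of the measures $\mu_l(\omega_0)$, $l\ge n$, in which
$\mu_n$ has weight at least $(1-2^{-n})^N$. By Jensen's inequality,
\[
 \EE Y_n\le\EE\|L_N-\mu_\infty\|_\F+N2^{-n}.
\]
Let $n\to\infty$ and then $N\to\infty$.

\subsection{The remaining implications}

Suppose $\varphi$ realizes the tail pattern. On $(\Delta,\lambda)$, take
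$Z=\varphi$ and $\mathcal G_{-n}=\sigma\{s_k:k>n\}$. The conditional law
$\mu_n^s$ is carried by the image of a finite subset of the tail class of $s$,
and $\mu_n^s(A)\to\mu(A)$ a.s.\ for $\mu=\varphi_*\lambda$. If $s,t$ lie in
different tail classes, then $\|\mu_n^s-\mu_n^t\|_\F\ge\beta-\alpha$. Hence
$\|\mu_n^s-\mu\|_\F\ge(\beta-\alpha)/2$ for all but countably many $s$. So each
of (E2) and (B2) implies (E3). Theorem \ref{thm:tail} closes the cycle for (E).

The implication $\rm(E3)\Rightarrow(G2)$ holds because the full pattern
contains the tail pattern. Each of (T1) and (T2) holds for $\F$ exactly when it
holds for all countable subfamilies. Thus \cite[Theorem 1.3]{vH} gives
$\rm(G1)\Rightarrow(T1)\Leftrightarrow(T2)$.

The indicators of the finite subsets of $\Delta$ satisfy (T2) but not (G2). The
indicators of the tail classes satisfy (G2), since these sets are disjoint, but
not (E3). Both families are admissible. An example with (E3) but not (B1) is
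given in Lemma \ref{lem:example}.

\section{Proof of Theorem \ref{thm:tail}}\label{sec:tail}

Assume that (E1) fails. If (G1) fails too, section \ref{sec:G} supplies the
required continuous map. We therefore assume (G1), and hence (T1). By Lemma
\ref{lem:dense} we may take $\F=\F_0$. The tail pattern is symmetric in $S$ and
$T$, so we are free to replace $\F$ by $1-\F$.

\subsection{From averages to orbits}

\begin{prop}\label{prop:orbit}
After possibly replacing $\F$ by $1-\F$, there are an ergodic automorphism
$\tau$ of a standard probability space $(\Omega,\PP)$, a measurable map
$\zeta:\Omega\to X$ with nonatomic law $\nu$, and numbers $a<\beta$ with the
following property. Put $O_n(\omega)=\{\zeta(\tau^k\omega):|k|\le n\}$. For
a.e.\ $\omega$, all $n$ and all $\eta>0$, some $f\in\F$ satisfies
\begin{equation}\label{eq:orbit}
 f>\beta\text{ on }O_n(\omega),\qquad\nu((f-a)^+)<\eta.
\end{equation}
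\end{prop}

\begin{proof}
By ergodic decomposition, (E1) fails for an ergodic sequence. Let $P$ be the
law on $X^\ZZ$ of its two-sided extension, and $\mu$ its marginal. As in
\cite{Ste}, the subadditive ergodic theorem shows that $\|L_n-\mu\|_\F$
converges a.s.\ to a constant, which must be positive. For any fixed
$f_0\in\F$,
\[
 \|L_n-\mu\|_\F\le\sup_f(L_n-\mu)(f)+\sup_f(\mu-L_n)(f)+|(L_n-\mu)(f_0)|.
\]
Replacing $\F$ by $1-\F$ if necessary, we obtain $c>0$ and, for infinitely many
$n$, Borel maps $\theta_n:X^\ZZ\to\Theta$ with
$\int(L_n-\mu)(f_{\theta_n})\,dP\ge c$.

By (T1), the closure $K$ of $\F$ in $L^1(\mu)$ is compact. Write the points of
the compact metrizable space $W=[0,1]^\ZZ\times K$ as $(u,h)$, and put
\[
 w(z,\theta)=\big((f_\theta(z_k))_{k\in\ZZ},f_\theta\big),\qquad
 \Gamma(z)=\overline{\{w(z,\theta):\theta\in\Theta\}}\subseteq W.
\]
Let $\sigma$ act on $X^\ZZ\times W$ by shifting $z$ and $u$ and fixing $h$. Let
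$Q_n$ be the law of $\sigma^J(z,w(z,\theta_n(z)))$, where $z$ has law $P$ and
$J$ is independent and uniform on $\{1,\ldots,n\}$. All $Q_n$ have first
marginal $P$, so they have a weak subsequential limit $Q$. It is
$\sigma$-invariant, has first marginal $P$, and satisfies
$\int(u_0-\mu(h))\,dQ\ge c$.

We claim that $(u,h)\in\Gamma(z)$ holds $Q$-a.s. Let $U$ belong to a countable
base of $W$, and choose a continuous $g\ge0$ with $U=\{g>0\}$. The set
$B_U=\{z:\Gamma(z)\cap U=\varnothing\}$ is coanalytic, and
$\int\one_{B_U}(z)g(u,h)\,dQ_n=0$. This identity passes to the limit, because
$\one_{B_U}$ can be approximated in $L^1(P)$ by bounded continuous functions
and the first marginal is fixed. Thus $Q(B_U\times U)=0$ for every $U$, which
proves the claim.

Since $P$ is ergodic, almost every ergodic component of $Q$ has first marginal
$P$. We can therefore choose a component $Q'$ with this marginal under which
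$(u,h)\in\Gamma(z)$ a.s.\ and $\int(u_0-\mu(h))\,dQ'>0$. Under $Q'$ the element
$h$ is a.s.\ constant; fix a Borel version of it. Then $u_0-h(z_0)$ has
positive mean. Hence there are $a<\beta$ such that
\[
 \Omega=\{h(z_0)<a,\ u_0>\beta\}
\]
has positive measure. Let $\PP=Q'(\cdot\,|\Omega)$, let $\tau$ be the first
return map to $\Omega$ (after discarding a null set), and let $\zeta=z_0$.

The set $O_n(\omega)$ consists of finitely many points $z_k$ with $u_k>\beta$.
As $(u,h)\in\Gamma(z)$, there are $f\in\F$ that exceed $\beta$ on this set and
are arbitrarily close to $h$ in $L^1(\mu)$. Since $h<a$ holds $\nu$-a.s.\ and
$\nu\le\mu/Q'(\Omega)$, this gives \eqref{eq:orbit}. Finally, an atom $x$ of
$\nu$ would satisfy $(\beta-a)\nu\{x\}<\eta$ for all $\eta>0$, which is
impossible.
\end{proof}

\subsection{From measure to category}

Fix a Polish topology on $\Omega$ that generates its $\sigma$-field. A
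\emph{box} is a product $A\times B$ of Borel sets of positive measure. Call
$D\subseteq\Omega^2$ \emph{thin} if every box contains a box disjoint from $D$,
and \emph{meager} if it is a countable union of thin sets. Rectangles with a
null side are thin. Thinness is preserved by finite unions, by the maps
$\tau^i\times\tau^j$, and by exchanging the coordinates. Deleting null sets
from the two sides of a box shows the following:
\begin{itemize}
\item[$(*)$] If a box meets each of countably many boxes in a null set, then it
contains a box disjoint from all of them.
\end{itemize}
Note also that every disjoint family of boxes is countable. The next lemma is a
substitute for the Kuratowski-Ulam theorem.

\begin{lem}\label{lem:KU}
If a Borel set $V\subseteq\Omega^2$ is not meager, there is a Borel set $B'$ of
positive measure such that, for each finite $I\subseteq B'$, some $\omega$
satisfies $\{\omega\}\times I\subseteq V$.
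\end{lem}

\begin{proof}
Consider the sets that differ by a meager set from a countable union of boxes.
They include the Borel rectangles and are closed under countable unions. They
are also closed under complements. Indeed, let $U$ be a countable union of
boxes, and let $U'$ be the union of a maximal disjoint family of boxes that
avoid $U$. By $(*)$, every box contains a box inside $U\cup U'$, so the
complement of $U\cup U'$ is thin. Thus all Borel sets have this form. As $V$ is
not meager, there are a box $A\times B$ and thin sets $D_m$ with
$(A\times B)\setminus V\subseteq\bigcup_mD_m$.

For each $m$, let $(A_{mi}\times B_{mi})_i$ be a maximal disjoint family of
boxes that avoid $D_m$. By $(*)$ and thinness, every box meets one of them in
positive measure. Use inner regularity to build a nonempty countable family
$\mathcal K$ of compact subsets of $A$, each of positive measure, with this
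closure property: if $K\in\mathcal K$ and $\PP(K\cap A_{mi})>0$, then
$K\cap A_{mi}$ contains a member of $\mathcal K$. For $K\in\mathcal K$, the set
\[
 B(K,m)=\bigcup\{B_{mi}:\PP(K\cap A_{mi})>0\}
\]
has full measure. Otherwise the box $K\times(\Omega\setminus B(K,m))$ would
meet every $A_{mi}\times B_{mi}$ in a null set. Put
$B'=B\cap\bigcap_{K,m}B(K,m)$.

For any $K\in\mathcal K$, $m\in\NN$ and $\omega'\in B'$, there is now
$K'\subseteq K$ in $\mathcal K$ such that $K'\times\{\omega'\}$ avoids $D_m$.
Run through all pairs $(m,\omega')\in\NN\times I$ to obtain a decreasing
sequence in $\mathcal K$. Any point $\omega$ of its intersection has the
required property.
\end{proof}

Fix $\alpha$ with $a<\alpha<\beta$.

\begin{prop}\label{prop:transfer}
Outside a meager set of $(\omega,\omega')$, the pair
$(O_n(\omega'),O_n(\omega))$ is separated at levels $(\alpha,\beta)$ for every
$n$.
\end{prop}

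\begin{proof}
It suffices to treat a fixed $n$. On a Borel set $\Omega_0$ of full measure,
choose Borel maps $\theta_j$ such that $f_{\theta_j(\omega)}$ satisfies
\eqref{eq:orbit} with $\eta=1/j$. We need only show that the Borel set
\[
 V=\Big\{(\omega,\omega')\in\Omega_0\times\Omega:
 \max_{x\in O_n(\omega')}f_{\theta_j(\omega)}(x)\ge\alpha
 \text{ for all }j\Big\}
\]
is meager. Suppose it is not, and take $B'$ from Lemma \ref{lem:KU}.

If the family $\mathcal H=\{(f-a)^+:f\in\F\}$ realized the full pattern, so
would $\F$, at levels shifted by $a$. Hence $\mathcal H$ is universal
Glivenko-Cantelli by section \ref{sec:G}. By sampling independently from $\PP$,
we find a sequence $(\omega_i)$ that visits $B'$ with frequency $\PP(B')$ and
satisfies
\[
 \|\nu_{N,k}-\nu\|_{\mathcal H}\to0\quad(|k|\le n),\qquad
 \nu_{N,k}=\frac1N\sum_{i=1}^N\delta_{\zeta(\tau^k\omega_i)}.
\]
For large $N$, choose $\omega\in\Omega_0$ with $(\omega,\omega_i)\in V$ for all
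$i\le N$ such that $\omega_i\in B'$. With $g=(f_{\theta_N(\omega)}-a)^+$ we get
\[
 (\alpha-a)\,\frac{\card\{i\le N:\omega_i\in B'\}}N
 \le\sum_{|k|\le n}\nu_{N,k}(g)
 \le\sum_{|k|\le n}\Big(\|\nu_{N,k}-\nu\|_{\mathcal H}+\frac1N\Big).
\]
The left side has a positive limit and the right side tends to zero, a
contradiction.
\end{proof}

\subsection{Construction of the Cantor set}

Since $\nu$ is nonatomic, the set $D_1=\{\zeta(\omega)=\zeta(\omega')\}$ is
thin. Choose thin sets $D_1\subseteq D_2\subseteq\cdots$ that cover the
exceptional set of Proposition \ref{prop:transfer}. Choose also a compact set
$K_0$ of positive measure on which $\zeta$ is continuous.

We construct compact sets $K_m$ of positive measure and integers $r_m$. Write
$\tau_s=\tau^{s_1r_1+\cdots+s_mr_m}$ for $s\in\{0,1\}^m$. We require:
\begin{enumerate}
\item $K_m\cup\tau^{r_m}K_m\subseteq K_{m-1}$.
\item Each $\tau_sK_m$, $s\in\{0,1\}^m$, is compact and has diameter at most
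$1/m$.
\item $\tau_sK_m\times\tau_tK_m$ avoids $D_m$ whenever $s,t\in\{0,1\}^m$ and
$s_m\ne t_m$.
\end{enumerate}
Given stage $m-1$, thinness provides a box $A\times B\subseteq K_{m-1}^2$ such
that $\tau_sA\times\tau_tB$ and $\tau_tB\times\tau_sA$ avoid $D_m$ for all
$s,t\in\{0,1\}^{m-1}$. By ergodicity, $A\cap\tau^{-r_m}B$ has positive measure
for some $r_m$. By Lusin's theorem, this set contains a compact $K_m$ of
positive measure that satisfies 2. Then 1 and 3 hold as well.

For $s\in\Delta$, the compact sets $\tau_{s_1\ldots s_m}K_m$ decrease to a
point $\psi(s)\in K_0$, and $\psi$ is continuous. By 3,
$(\psi(s),\psi(t))\notin D_m$ whenever $s_m\ne t_m$. As $D_m\supseteq D_1$, the
continuous map $\varphi=\zeta\circ\psi$ is injective. If $s,t$ lie in the same
tail class and $d=\sum_i(t_i-s_i)r_i$, then
$\tau^d\psi(s)\in\tau_{t_1\ldots t_m}K_m$ for all large $m$. Hence
$\tau^d\psi(s)=\psi(t)$.

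Finally, let $(S,T)$ belong to the tail pattern, and pick $s\in S$ and
$t\in T$. For large $n$ we have $\varphi(S)\subseteq O_n(\psi(s))$ and
$\varphi(T)\subseteq O_n(\psi(t))$. As $s_m\ne t_m$ infinitely often,
$(\psi(t),\psi(s))$ lies in no $D_m$. By Proposition \ref{prop:transfer},
$(\varphi(S),\varphi(T))$ is separated at levels $(\alpha,\beta)$.\qed

\section{Proof of Theorem \ref{thm:nobasis}}\label{sec:nobasis}

\subsection{Construction}

Let $V_0=\{0,1\}$. Given $V_0,\ldots,V_{m-1}$, put
$U_m=V_0\times\cdots\times V_{m-1}$ and $n_m=\card U_m$. Choose a finite
$n_m$-regular bipartite graph of girth greater than $n_m$, for example the
bipartite double cover of a graph from \cite{ES}. Identify both of its sides
with a set $V_m$. Its edges split into $n_m$ perfect matchings, which we view
as permutations $\pi_a$ of $V_m$ indexed by $a\in U_m$.

Let $X=\prod_{m\ge0}V_m$. For $m\ge1$, $v\in V_m$ and $t\in\prod_{i>m}V_i$, we
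call
\[
 \{(a,v,t):a\in U_m\}\quad\text{an \emph{$m$-block}},\qquad
 \{(a,\pi_a(v),t):a\in U_m\}\quad\text{an \emph{$m$-line}}.
\]
The $m$-blocks partition $X$ into sets of size $n_m$, and so do the $m$-lines.
For $l<m$, every $l$-line lies in an $m$-block. Let $G_m$ be the graph whose
vertices are the $m$-blocks and $m$-lines, and in which each point of $X$ is an
edge joining its block to its line. It is a disjoint union of copies of the
graph chosen above, so it has no cycle of length at most $n_m$. In particular,
an $m$-line meets an $m$-block at most once. Any two distinct lines therefore
share at most one point.

For an infinite set $r\subseteq\NN$, let $\F_r$ consist of the indicators of
all $m$-lines with $m\in r$. This family is admissible.

\begin{lem}\label{lem:example}
$\F_r$ satisfies {\rm(E3)} but not {\rm(B1)}.
\end{lem}

\begin{proof}
If $\varphi$ realized the tail pattern, the image of every finite subset of a
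tail class would lie in a line. Two points lie in at most one line, so the
image of the whole class would lie in a single line. But lines are finite.

Let $\mu$ be the product of the uniform measures. For a Borel set $A$, let
$p_mA(x)$ be the proportion of the $m$-line through $x$ that lies in $A$. This
is a conditional expectation of $\one_A$, and it equals $\mu(A)$ if $A$ depends
only on the coordinates below $m$. Hence $p_mA\to\mu(A)$ in $L^1(\mu)$ for
every $A$. Lines are null sets, so a finite cover of $\F_r$ by
$\frac12$-brackets would give sets $A_1,\ldots,A_N$ of measure at most
$\frac12$ with $\max_ip_mA_i\equiv1$ for all $m\in r$. This contradicts the
convergence.
\end{proof}

\subsection{Intersections of two families}

Fix infinite sets $r,r'$ with $r\cap r'\subseteq\{1,\ldots,m_0\}$, and Borel
injections $\varphi,\varphi':\Delta\to X$. Let $\mathcal D$ consist of the sets
$\varphi^{-1}(C)\cap\varphi'^{-1}(C')$, where $C$ is an $l$-line with $l\in r$
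and $C'$ is an $l'$-line with $l'\in r'$. We give such a set the \emph{rank}
$\max(l,l')$.

\begin{prop}\label{prop:meet}
The indicators of the sets in $\mathcal D$ satisfy {\rm(B1)}.
\end{prop}

\begin{proof}
Sets of rank at most $m_0$ have at most $n_{m_0}$ points. For $m\in r\cup r'$
with $m>m_0$, let $\mathcal H_m$ be the finest partition of $\Delta$ such that
every set of rank $m$ lies in one cell. Form the bipartite graph with vertices
$x\in\Delta$ and $(m,H)$, $H\in\mathcal H_m$, in which $x$ is joined to $(m,H)$
when $x\in H$.

\emph{The graph is a forest.} Fix $m>m_0$ in $r\cup r'$. By symmetry we may
assume $m\in r\setminus r'$. Then $\varphi'$ maps every cell of rank at most
$m$ into an $m$-block. Thus each component of the subgraph with ranks at most
$m$ contains at most $n_m$ points of $\Delta$. On the other hand, $\varphi$
maps each cell of rank $m$ into an $m$-line, and each cell of lower rank into
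an $m$-block. This assigns a vertex of $G_m$ to each of these cells.

Suppose there is a cycle with largest rank $m$. It has at most $n_m$ points,
and no two consecutive cells in it have rank $m$. Two consecutive cells of
lower rank are assigned the same vertex. If exactly one of two consecutive
cells has rank $m$, their vertices are joined by the edge $\varphi(x)$, where
$x$ is the point between them. We obtain a nonempty closed walk in $G_m$ with
at most $n_m$ edges, all distinct. This contradicts the girth of $G_m$.

\emph{A partial orientation.} We use an averaging argument in the spirit of end
selection for amenable treeings \cite{Ada}. Root each component of the forest
with ranks at most $M$ at its lexicographically least point of $\Delta$. Put
$u_m^M(x)=1$ if the parent of $x$ is its cell of rank $m$, and $u_m^M(x)=0$
otherwise. These functions are Borel by the Lusin-Novikov theorem \cite{Kec}. A
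point has at most one parent and a cell has exactly one. Therefore
\[
 \sum_mu_m^M(x)\le1,\qquad
 \sum_{x\in H}(1-u_m^M(x))=1\quad(H\in\mathcal H_m,\ m\le M).
\]
Let $\mu$ be a nonatomic probability measure on $\Delta$. The sequence $(u^M)$
is bounded in $L^2(\mu;\ell^2)$. By weak compactness and Mazur's lemma, there
are convex combinations of its successive tails that converge to some $u$ at
every point of a Borel set $\Delta_0$ of full measure. We have
\[
 \sum_mu_m(x)\le1\quad(x\in\Delta_0),\qquad
 \sum_{x\in H\cap\Delta_0}(1-u_m(x))\le1\quad(H\in\mathcal H_m).
\]
For $x\in\Delta_0$ there is at most one $m$ with $u_m(x)>1/2$. If there is one,
put $q(x)=(m,\min H)$, where $H$ is the cell of rank $m$ containing $x$. In all
other cases put $q(x)=(0,x)$. The map $q$ is Borel and finite-to-one. By the
second inequality, it is constant on each $H\cap\Delta_0$ apart from at most
two points.

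\emph{The brackets.} For each $D\in\mathcal D$, the set $q(D\cap\Delta_0)$ has
at most $k=\max(3,n_{m_0})$ elements. As $q_*\mu$ is nonatomic, we can split
the target of $q$ into finitely many Borel pieces of measure at most
$\varepsilon/k$. Each $D$ lies in the union of $\Delta\setminus\Delta_0$ and
the preimages of $k$ pieces. This gives a finite cover by
$\varepsilon$-brackets, and Lemma \ref{lem:atoms} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nobasis}]
Take $2^{\aleph_0}$ infinite sets $r\subseteq\NN$ with pairwise finite
intersections. By Lemma \ref{lem:example}, each $\F_r$ realizes a member of
$\mathcal L$. Suppose that $\F_r$ and $\F_{r'}$, with $r\ne r'$, realize the
same member by maps $\varphi$ and $\varphi'$. For each $(S,T)$ in that pattern,
some $D\in\mathcal D$ contains $T$ and avoids $S$. The admissible family
$\{\one_D:D\in\mathcal D\}$ thus realizes a member of $\mathcal L$, although it
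satisfies (B1). Hence different sets $r$ require different members of
$\mathcal L$.
\end{proof}

\section{Proof of Theorem \ref{thm:zfc}}\label{sec:zfc}

\subsection{Part (a)}

Let $Y=\prod_{k\ge1}\{1,\ldots,2^k\}$, let $\Lambda$ be the product of the
uniform measures, and put $C_{kj}=\{y:y_k=j\}$. Let $\kappa$ be the least
cardinality of a subset of $Y$ that is not $\Lambda$-null. By the isomorphism
theorem, every nonatomic Borel probability measure on $Y$ gives the same
$\kappa$. Call a measure \emph{diffuse} if it vanishes on singletons.

\begin{lem}\label{lem:X}
There is a non-null set $X\subseteq Y$ of cardinality $\kappa$ on which the
indicators of the sets $C_{kj}$ satisfy {\rm(T2)}.
\end{lem}

\begin{proof}
A Boolean $\sigma$-independent sequence needs $2^{\aleph_0}$ points. So if
$\kappa<2^{\aleph_0}$, any non-null set of size $\kappa$ will do, as in
\cite{vH}. Assume $\kappa=2^{\aleph_0}$.

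The terms of a Boolean $\sigma$-independent sequence must have distinct indices
$k$. They are thus the sets $C_{k,g(k)}$ for a partial function $g$ with
infinite domain. Call $\{k\in\operatorname{dom}g:y_k=g(k)\}$ the \emph{trace}
of $y$ on $g$. We must arrange that, for each $g$, some subset of its domain is
not the trace of a point of $X$.

List all such partial functions as $(g_\xi)_{\xi<\kappa}$, and all compact sets
of positive measure as $(K_\xi)_{\xi<\kappa}$. At stage $\xi$, choose an
infinite $M_\xi\subseteq\operatorname{dom}g_\xi$ that is not the trace on
$g_\xi$ of an earlier point. Then choose $x_\xi\in K_\xi$ whose trace on
$g_\eta$ differs from $M_\eta$ for all $\eta\le\xi$.

To see that $x_\xi$ exists, note that two independent points of $Y$ a.s.\ agree
in only finitely many coordinates. By Theorem \ref{thm:myc}, $K_\xi$ contains a
Cantor set in which all pairs of distinct points have this property. Each
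$\eta\le\xi$ excludes at most one of its points, so some point remains. The set
$X=\{x_\xi:\xi<\kappa\}$ meets every $K_\xi$ and is therefore not null.
\end{proof}

Fix such a set $X$. The next fact is known (see \cite{Grz}); we include the
short argument.

\begin{lem}\label{lem:nomeasure}
There is no diffuse probability measure on $(X,2^X)$.
\end{lem}

\begin{proof}
Suppose $\rho$ is one. It induces a nonatomic Borel measure on $Y$, so it
vanishes on sets of size less than $\kappa$. Well-order $X$ in type $\kappa$.
For $y\in X$, choose a $\Lambda$-null $G_\delta$ set $N_y$ that contains the
predecessors of $y$. Expressing open sets through a countable base shows that
$N=\{(x,y):x\in N_y\}$ belongs to $\mathcal B(Y)\otimes2^X$. By Fubini's
theorem, $\rho\{y:x\in N_y\}=0$ for $\Lambda$-a.e.\ $x$. But this quantity
equals one at every point of the non-null set $X$.
\end{proof}

Let $\mathcal X$ consist of the sets $A\cap X$ with $A$ in the
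$\Lambda$-completion of the Borel $\sigma$-field. With $\tilde X$ a measurable
hull of $X$, put $\mu(A\cap X)=\Lambda(A\,|\,\tilde X)$. All subsets of a
$\mu$-null set belong to $\mathcal X$. By Lemma \ref{lem:nomeasure}, every
probability measure $\nu$ on $\mathcal X$ is therefore the sum of a measure on
a countable set $D$ and a measure $\nu_c\ll\mu$.

Let $\F$ consist of the indicators of the sets $C_{kj}\cap X$. Let
$\F'\supseteq\F$ consist of the indicators of $X\cap\bigcup_{j\in J}C_{kj}$,
where $k\ge1$ and $\card J\le k$. There are finitely many of these sets for
each $k$, and their $\nu_c$-measures tend to zero as $k\to\infty$. As $D$ is
countable, both families satisfy (T1). Every finite set lies in a member of
$\F'$ of arbitrarily small $\mu$-measure, so $\F'$ violates (G1).

To prove (G1) for $\F$, let $E_K$ be the set of pairs in $(X\setminus D)^2$
that agree in some coordinate $k>K$. Then $\mu^{\otimes2}(E_K)\to0$, and hence
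$\nu^{\otimes2}(E_K)\to0$. For an i.i.d.\ sample from $\nu$, the strong law for
$U$-statistics gives
\[
 \sup_{k>K,\,j}L_n(C_{kj}\setminus D)^2\le L_n^{\otimes2}(E_K)
 \longrightarrow\nu^{\otimes2}(E_K)\quad\text{a.s.}
\]
Also $\nu(C_{kj}\setminus D)^2\le\nu^{\otimes2}(E_K)$ for $k>K$. On $D$ the
empirical measures converge in total variation, and only finitely many sets
have $k\le K$. Letting $K\to\infty$ proves (G1).

Finally, suppose that $N$ brackets of size $\frac12$ in $L^1(\mu)$ cover $\F$.
Infinitely many $k$ then share a bracket $[g^-,g^+]$ that contains at least
$2^k/N$ of the sets $C_{kj}$. For these $k$, the corresponding unions are
independent under $\Lambda$ and have measure at least $1/N$. They cover almost
all of $Y$, so $g^+\ge1$ holds $\mu$-a.s. But the bracket contains sets of
arbitrarily small measure, so $\mu(g^-)\le0$. This contradiction shows that
$\F$ violates (B1).\qed

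\subsection{Part (b)}

Suppose that Lebesgue measure extends to all sets. Then so does $\lambda$.
Given a Boolean $\sigma$-independent sequence $(f_j)$ on any measurable space,
choose $\iota:\Delta\to X$ with $f_j(\iota(s))<\alpha$ when $s_j=0$ and
$f_j(\iota(s))>\beta$ when $s_j=1$. Let $\mu$ be the image of the extended
measure under $\iota$. Then $\mu(|f_i-f_j|)\ge(\beta-\alpha)/2$ for $i\ne j$,
so (T1) and (B1) fail. Two independent finite samples from $\mu$ are a.s.\
separated by some $f_j$, so (G1) fails as well.

Suppose instead that there is no extension. A diffuse probability measure on
$(\Delta,2^\Delta)$ would produce one, since a Borel map carries its Borel
restriction to Lebesgue measure. So every probability measure on this space is
carried by a countable set. As in the example under the continuum hypothesis in
\cite{vH}, every uniformly bounded family then satisfies (B1), (G1) and (T1).
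The coordinate functions violate (T2).\qed

\appendix
\section{Three theorems used in the proofs}\label{app:tools}

\begin{thm}[Talagrand {\cite[Theorem 11-1-1]{Tal84}, \cite{Tal87}}]
\label{thm:tal}
Let $\F$ be a uniformly bounded family of measurable functions. Suppose that
$\|L_n-\mu\|_\F$ does not tend to zero a.s.\ for i.i.d.\ samples from $\mu$.
Then there are a set $A$ with $\mu(A)>0$ and levels $\alpha<\beta$ such that,
for every $n$, the set
\[
 \{(x,y)\in A^n\times A^n:\text{some }f\in\F\text{ has }
 f(x_i)<\alpha,\ f(y_i)>\beta\text{ for all }i\}
\]
has outer $\mu^{\otimes2n}$-measure $\mu(A)^{2n}$.
\end{thm}

\begin{thm}[Mycielski \cite{Myc}]\label{thm:myc}
Let $\nu$ be a nonatomic Borel probability measure on a Polish space $X$, and
let $R_n\subseteq X^{k_n}$, $n\in\NN$, have full product measure. Then $X$
contains a Cantor set all of whose $k_n$-tuples of distinct points belong to
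$R_n$, for every $n$.
\end{thm}

This form follows from the case of Lebesgue measure by the isomorphism theorem,
since every uncountable Borel set contains a Cantor set.

\begin{thm}[Kellerer {\cite[section 2]{Kel}}]\label{thm:kel}
Let $\nu_1,\ldots,\nu_k$ be probability measures on standard spaces, and let
$R$ be an analytic subset of the product space. The supremum of $\gamma(R)$
over all couplings $\gamma$ of $\nu_1,\ldots,\nu_k$ equals the infimum of
$\sum_i\nu_i(g_i)$ over all measurable $g_i\ge0$ with $\sum_ig_i(x_i)\ge1$ on
$R$.
\end{thm}

\end{document}
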